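# Matrix Riemann–Hilbert problems with virtually solvable monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form every Riemann–Hilbert (inverse monodromy) problem on $\mathbb{CP}^1$ whose monodromy group has a solvable subgroup of finite index. This is the largest class for which a solution by quadratures can exist. The exponents and the positions of the singularities are arbitrary; on the Malgrange divisor we obtain the partial indices and a canonical solution. The tau-function is a finite determinant times a ratio of theta-functions of several branched coverings. For an arbitrary monodromy group we prove that the zeta-regularized determinant of a Dirac Laplacian factorizes into two isomonodromic tau-functions.

## 1. Introduction

A Fuchsian system can rarely be written down from its monodromy data. The same is true of its tau-function [JMU]. The zeros of this function form the Malgrange divisor, on which the Riemann–Hilbert (RH) problem has no solution [Ma].

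The main explicitly solvable family consists of quasi-permutation monodromies, that is, matrices with one non-zero entry in each row and column. The $2\times2$ case was treated in [KiK, DIKZ]. Korotkin [K1] solved the $N\times N$ problem by means of the Szegő kernel of a branched covering, and extended the solution to arbitrary ramification in [K2]. The factor of the tau-function left undetermined there was computed by Kokotov and Korotkin [KK]. Gavrylenko and Marshakov [GM] expressed the dependence on the exponents through prime forms. To our knowledge these are the strongest general results. Beyond them, explicit solutions are known for particular families, such as finite monodromy with four singular points [Bo] and some triangular systems [DS].

Three hypotheses remain in the general results. The monodromy must be quasi-permutation. The exponents must come from a line bundle on the covering. Finally, a theta constant $\Theta\left[{}^{\mathbf p}_{\mathbf q}\right](\Omega)$ must be non-zero; for $\Omega=0$ and an odd half-integer characteristic this fails at every position of the singularities.

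We remove the last two hypotheses and weaken the first as far as possible. A group is *virtually solvable* if it has a solvable subgroup of finite index. Quasi-permutation groups, triangular groups and all finite groups are examples.

**Theorem A.** *Let the monodromy group be virtually solvable, and let the exponents and the positions of the singularities be arbitrary. One can construct finitely many branched coverings $\mathcal L_i$ of $\mathbb{CP}^1$, signs $\varepsilon_i=\pm1$ and a finite square matrix $\Delta$ such that, near the given configuration,*

$$
\tau=\det\Delta\;\prod_i\tau_i^{\varepsilon_i},\qquad 
\tau_i=F_i\prod_{a<b}E_i(P_a,P_b)^{r_ar_b}\;\Theta\left[{}^{\mathbf p_i}_{\mathbf q_i}\right](\Omega_i|\mathbf B_i)\neq0 . \tag{1.1}
$$

*The entries of $\Delta$ are local expansion coefficients of iterated integrals of Szegő kernels. The RH problem is solvable if and only if $\det\Delta\ne0$, and its solution is then given by (4.6). If $\det\Delta=0$, the same data give the partial indices and a canonical solution with one additional singular point.*

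Here $E_i$ is the prime form of $\mathcal L_i$, and $F_i$ is the function computed in [KK]. By a classical theorem (Proposition 2.3), no other monodromy group admits a solution by quadratures.

Our second result needs no hypothesis on the monodromy. Knizhnik [Kn] asked for the precise link between isomonodromic deformations and determinants of Cauchy–Riemann operators, and [K1] conjectures that the quasi-permutation tau-function is such a determinant. We spread each singularity over a small disc and obtain a smooth Dirac Laplacian $\mathsf P$ on the sphere.

**Theorem B.** *For arbitrary monodromy, $\det_\zeta\mathsf P=c\,\tau\,\overline{\tau^\sharp}$. Here $\tau^\sharp$ is the tau-function of the conjugate monodromy data, and $c\neq0$ is locally independent of the positions of the singularities. For unitary data, $\det_\zeta\mathsf P=c|\tau|^2$.*

The same proof gives the conjectured formula on the covering. Earlier, Palmer [Pa] identified $\tau$ with a determinant defined by trivializing a determinant line bundle, and lattice analogues were studied in [Du, Ta]. For line bundles, spectral formulas of this type come from bosonization [BN]; the case of translation surfaces is proved in [KoK].

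Several ingredients are borrowed. The passage from induced to general representations imitates Brauer's treatment of Artin $L$-functions [Br]. Solving triangular problems by Cauchy integrals is classical [Ch]. Finite determinants describing changes of exponents appear in [JM, AB]. Lemma 5.2 is an elementary form of the connection on the determinant line [SW, BS], and the variation in Section 5.2 follows Quillen's method [Q]. We do not treat irregular singularities, nor the dependence of $c$ on the monodromy.

Section 2 formulates the problem and attaches coverings to a virtually solvable representation. Section 3 collects facts about Riemann surfaces. Section 4 solves the RH problem. Section 5 proves (1.1) and Theorem B, and treats the polyhedral groups as an example.

## 2. Virtually solvable monodromies and algebraic curves

### 2.1. The Riemann–Hilbert problem and its tau-function

Fix distinct points $\lambda_0,\lambda_1,\dots,\lambda_M\in\mathbb C$ and a representation $\mathcal M$ of $\pi_1(\mathbb{CP}^1\setminus\{\lambda_1,\dots,\lambda_M\})$ in $GL(N,\mathbb C)$, with local monodromies $\mathcal M_m$. Join $\lambda_1,\dots,\lambda_M$ successively by arcs $c_1,\dots,c_{M-1}$, straight near their ends, which form a simple curve avoiding $\lambda_0$ and $\infty$. We call this curve the cut.

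A *row with monodromy $\mathcal M$* is a row-vector function on the cut sphere which continues analytically across each $c_m$ by the rule $\psi_+=\psi_-J_m$. Here $+$ denotes the left side, and the constant matrices $J_m$ encode $\mathcal M$. Rows are holomorphic away from the $\lambda_m$ unless a pole is mentioned.

Near $\lambda_m$ put $x=\lambda-\lambda_m$. The exponents are prescribed by a *local model* $\Phi_m(x)$: an invertible multivalued holomorphic matrix on a punctured disc, with right monodromy $\mathcal M_m$ and at most power growth. The usual choice is

$$\Phi_m=x^{T_m}C_m,\qquad \mathcal M_m=C_m^{-1}e^{2\pi iT_m}C_m, \tag{2.1}$$

where $T_m$ may be resonant or non-diagonalizable. The germs $f(x)\Phi_m(x)$, with $f$ a holomorphic row, form the *lattice* $\Lambda_m$. Write $\det\Phi_m=x^{\nu_m}\cdot(\text{holomorphic unit})$. We assume the Fuchs relation $\sum\nu_m=0$, which is necessary for solvability.

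The RH problem asks for a matrix $\Psi(\lambda)$ such that:

1. $\Psi$ has monodromy $\mathcal M$ and is holomorphic and invertible away from the $\lambda_m$, including at $\infty$;
2. $\Psi\Phi_m^{-1}$ is holomorphic and invertible at $\lambda_m$;
3. $\Psi(\lambda_0)=I$.

**Lemma 2.1.** *Suppose the rows of $\Psi$ have monodromy $\mathcal M$ and lie in the lattices, a pole at $\lambda_0$ being allowed. If $\det\Psi$ is finite and non-zero at $\lambda_0$, then conditions 1 and 2 hold away from $\lambda_0$.*

*Proof.* The function $\det\Psi\prod(\lambda-\lambda_m)^{-\nu_m}$ is single-valued and holomorphic on the sphere. It is therefore a non-zero constant. ∎

The lattices define a vector bundle $\mathcal E$ of degree $0$. By the Birkhoff–Grothendieck theorem, $\mathcal E\cong\bigoplus\mathcal O(k_j)$ with $\sum k_j=0$; the $k_j$ are the *partial indices*. Equivalently, there is a *canonical solution*. It satisfies conditions 1 and 2 away from $\lambda_0$, and near $\lambda_0$ it equals $(\lambda-\lambda_0)^{\operatorname{diag}(k_j)}$ times an invertible holomorphic matrix. The RH problem is solvable exactly when all $k_j$ vanish.

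Let $Z_n$ be the space of rows with monodromy $\mathcal M$ that lie in the lattices, vanish at $\infty$, and have a pole of order at most $n$ at $\lambda_0$. For $n<0$ this means a zero of order at least $-n$. Expanding in the rows of a canonical solution gives

$$\dim Z_n=\sum_j\max(k_j+n,0). \tag{2.2}$$

In particular, the problem is solvable if and only if $Z_0=0$.

Now let $t=(\lambda_1,\dots,\lambda_M)$ vary in a small polydisc, keeping $J_m$ and $\Phi_m(x)$ fixed. We write $\partial_m$ for $\partial/\partial\lambda_m$ at fixed $\lambda$, and a prime for $d/d\lambda$. The tau-function is defined, up to a constant factor, by

$$\partial_m\log\tau=H_m:=\tfrac12\operatorname{res}_{\lambda=\lambda_m}\operatorname{tr}(\Psi'\Psi^{-1})^2. \tag{2.3}$$

We put $\tau=0$ if the problem is nowhere solvable. For the models (2.1), the residues of $\Psi'\Psi^{-1}$ solve the Schlesinger system, and $\tau$ is holomorphic and vanishes exactly where the problem is unsolvable [Ma].

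### 2.2. Reduction to branched coverings

Choose a basis in which $\mathcal M$ is block upper triangular, with irreducible diagonal blocks $\mathcal M^{(1)},\dots,\mathcal M^{(s)}$.

**Proposition 2.2.** *If the image of $\mathcal M$ is virtually solvable, there are quasi-permutation representations $\mathcal Q^\pm$ such that*

$$\mathcal M^{(1)}\oplus\dots\oplus\mathcal M^{(s)}\oplus\mathcal Q^-\cong\mathcal Q^+. \tag{2.4}$$

*Proof.* It suffices to treat one irreducible block $\sigma$. Let $G$ be the fundamental group. By the Lie–Kolchin theorem, some normal subgroup $G_0$ of finite index has a common eigenvector. By Clifford's theorem, $\sigma$ is induced from a representation $\sigma_1$ of a subgroup $G_1\supset G_0$, in which $G_0$ acts by scalars.

The group $G_1$ is free, so $\det\sigma_1=\eta^{\dim\sigma_1}$ for some character $\eta$ of $G_1$. The representation $\sigma_1\otimes\eta^{-1}$ has determinant $1$ and is scalar on $G_0$. Hence its image is finite. By Brauer's theorem [Br],

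$$(\sigma_1\otimes\eta^{-1})\oplus A^-\cong A^+,$$

where $A^\pm$ are sums of representations induced from one-dimensional representations of subgroups of finite index. Tensor this relation with $\eta$ and induce it to $G$. ∎

Decompose $\mathcal Q^\pm$ into summands $\mathcal Q_i$, each induced from a single character. Put $\varepsilon_i=+1$ for the summands of $\mathcal Q^+$ and $\varepsilon_i=-1$ for those of $\mathcal Q^-$. The inducing subgroup defines a connected covering $\mathcal L_i\to\mathbb{CP}^1$, branched only over the $\lambda_m$. A row with monodromy $\mathcal Q_i$ is the list of values, on the sheets, of a scalar function $\varphi$ on $\mathcal L_i$ with prescribed constant multipliers.

The following classical fact shows that the class cannot be enlarged.

**Proposition 2.3.** *The entries of a solution $\Psi$ can be obtained from $\mathbb C(\lambda)$ by algebraic extensions, integrals and exponentials of integrals if and only if the monodromy group is virtually solvable.*

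Indeed, the differential Galois group of a system with regular singularities is the Zariski closure of its monodromy group. The system is solvable in this sense exactly when the identity component of that group is solvable [PS, Chapters 1 and 5].

## 3. Objects on the coverings. Variational formulas

### 3.1. Theta-functions and kernels

Let $\mathcal L$ be a connected $n$-sheeted covering of genus $g$, branched only over the $\lambda_m$. Denote the points over $\lambda$ by $\lambda^{(1)},\dots,\lambda^{(n)}$. Choose canonical cycles $a_\alpha,b_\alpha$. Let $w_\alpha$ be the normalized holomorphic differentials, $\mathbf B$ the period matrix and $U$ the Abel map. Let $E$ be the prime form and $\mathbf w=d_Pd_Q\log E$ the Bergman kernel.

We abbreviate $\Theta(z)=\Theta\left[{}^{\mathbf p}_{\mathbf q}\right](z|\mathbf B)$, with $\mathbf p,\mathbf q\in\mathbb C^g$, and denote $z$-derivatives by subscripts. In genus zero, $\Theta=1$. Besides the usual periodicity properties, we use three facts from [Fay, Chapters I and II]. The first is the heat equation $\Theta_{\alpha\beta}=4\pi i\,\partial\Theta/\partial\mathbf B_{\alpha\beta}$. The other two are

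$$E(P,Q)\sqrt{dx(P)\,dx(Q)}=(x(P)-x(Q))\big(1+O((x(P)-x(Q))^2)\big), \tag{3.1}$$

valid in any local coordinate, and

$$\frac{\Theta(z+U(P)-U(Q))\,\Theta(z-U(P)+U(Q))}{\Theta(z)^2E(P,Q)^2}=\mathbf w(P,Q)+\sum_{\alpha,\beta}(\log\Theta)_{\alpha\beta}(z)\,w_\alpha(P)w_\beta(Q). \tag{3.2}$$

Since the sphere has no holomorphic differentials,

$$\sum_jw_\alpha(\lambda^{(j)})=0. \tag{3.3}$$

As in [K1, K2], the nowhere vanishing function $F(t)$ is defined by the compatible system

$$\partial_m\log F=-\operatorname{res}_{\lambda=\lambda_m}\sum_{j<l}\frac{\mathbf w(\lambda^{(j)},\lambda^{(l)})}{(d\lambda)^2}. \tag{3.4}$$

It is the power $-1/2$ of the Bergman tau-function, which is expressed through theta-functions and prime forms in [KK].

### 3.2. Variation of the branch points

Mark all points of $\mathcal L$ over $\lambda_1,\dots,\lambda_M$. We may also mark *auxiliary* points $Q_j$, whose projections $\mu_j$ are distinct, lie off the cut, differ from $\lambda_0$ and $\infty$, and do not depend on $t$.

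Denote all marked points by $P_a$, and take them inside the fundamental polygon. Let $e_a$ be the ramification index at $P_a$, and $x_a=(\lambda-\lambda(P_a))^{1/e_a}$ the local parameter. The prime form is evaluated at marked points in these parameters.

Given constants $r_a$, called *charges*, with $\sum r_a=0$, put

$$\Omega=\sum_ar_aU(P_a),\qquad Y(P)=\sum_ar_a\log E(P,P_a).$$

The differential $dY$ has zero $a$-periods, and its $b$-periods are $2\pi i\Omega$. For a quadratic differential $\omega$, let $\operatorname{Res}_m\omega$ be the sum of the residues of $\omega/d\lambda$ at the points over $\lambda_m$.

**Lemma 3.1.** *One has*

$$\partial_m\mathbf B_{\alpha\beta}=2\pi i\operatorname{Res}_m(w_\alpha w_\beta),\qquad \partial_m\Omega_\alpha=\operatorname{Res}_m(w_\alpha\,dY),$$

$$\partial_m\sum_{a<b}r_ar_b\log E(P_a,P_b)=\tfrac12\operatorname{Res}_m(dY)^2.$$

*Proof.* Let $y$ be $U_\beta$ or $Y$. Near $P_a$ write $y=\gamma_a\log x_a+y_a(x_a,t)$, with $\gamma_a$ constant and $y_a$ holomorphic. If $P_a$ lies over $\lambda_m$, then

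$$\partial_my=(\partial_my_a)(x_a,t)-dy/d\lambda .$$

At the other marked points the last term is absent, and elsewhere $\partial_my$ is holomorphic. The function $\partial_my$ has no increments along the $a$-cycles. So for any meromorphic differential $\xi$ the bilinear relation reads

$$2\pi i\sum\operatorname{res}(\xi\,\partial_my)=-\sum_\alpha\Big(\oint_{a_\alpha}\xi\Big)\,\partial_m\oint_{b_\alpha}dy .$$

The choice $\xi=w_\alpha$ gives the first two formulas. The choice $y=Y$, $\xi=dY$ gives $\sum_ar_a\partial_my_a(0,t)=\operatorname{Res}_m(dY)^2$. By (3.1), $y_a(0,t)=\sum_{b\ne a}r_b\log E(P_a,P_b)$ up to a constant, and the third formula follows. ∎

## 4. Solution of the Riemann–Hilbert problem and Szegő kernels

### 4.1. A single covering

Suppose $\Theta(\Omega)\neq0$, and consider the modified Szegő kernel

$$k(P,Q)=\frac{\Theta(U(P)-U(Q)+\Omega)}{\Theta(\Omega)\,E(P,Q)}\;\frac{e^{Y(P)-Y(Q)}}{\sqrt{d\lambda(P)\,d\lambda(Q)}}. \tag{4.1}$$

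As a function of $P$, it vanishes over $\infty$. Near $P_a$ it is $x_a^{\sigma_a}$ times a holomorphic function, where $\sigma_a=r_a-(e_a-1)/2$.

Along $a_\alpha$ and $b_\alpha$ the non-constant automorphy factors of $\Theta$, $E$ and $e^Y$ cancel. What remains is $e^{2\pi ip_\alpha}$ and $e^{-2\pi iq_\alpha}$, up to fixed constants. Thus any system of multipliers compatible with the $\sigma_a$ is obtained for suitable $t$-independent $\mathbf p,\mathbf q$.

Put $\mathcal K(\mu,\lambda)_{jl}=k(\lambda^{(l)},\mu^{(j)})$. We choose the branches so that the rows have the prescribed jumps in $\lambda$ and the pole is $I/(\lambda-\mu)$. The next lemma is essentially the main theorem of [K1, K2].

**Lemma 4.1.** *The matrix $\Psi(\lambda)=(\lambda-\lambda_0)\mathcal K(\lambda_0,\lambda)$ solves the RH problem whose lattices are given by the condition that $x_a^{-\sigma_a}\varphi$ be holomorphic at every marked point. Moreover,*

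$$\mathcal K(\mu,\lambda)=\frac{\Psi(\mu)^{-1}\Psi(\lambda)}{\lambda-\mu}. \tag{4.2}$$

Here the $\mu_j$ count as additional singular points with trivial monodromy.

*Proof.* The point $P_a$ contributes $\sum_{j=0}^{e_a-1}(\sigma_a+j)/e_a=r_a$ to $\sum\nu_m$, so the Fuchs relation holds. The rows of $\Psi$ lie in the lattices and $\Psi(\lambda_0)=I$, so Lemma 2.1 applies. The rows of the difference of the two sides of (4.2) belong to $Z_0=0$. ∎

### 4.2. The general construction

Let $\mathcal M$ be virtually solvable, fix a relation (2.4), and put $\widehat{\mathcal M}=\mathcal M\oplus\mathcal Q^-$. Choose a real $\kappa$ such that no local monodromy of $\mathcal Q^+$ has an eigenvalue $e^{2\pi i\alpha}$ with $\operatorname{Re}\alpha=\kappa$.

Let $\mathcal N$ be any of the representations introduced so far. Denote by $W(\mathcal N)$ the space of rows with monodromy $\mathcal N$ that vanish at $\infty$ and are $O(|\lambda-\lambda_m|^\kappa)$ in sectors at each $\lambda_m$. The growth condition says that the row lies in the lattice $\Lambda_m^\kappa$ with model $x^T$. Here $T$ is the logarithm of the local monodromy, divided by $2\pi i$, whose eigenvalues lie in the strip $\kappa<\operatorname{Re}\alpha<\kappa+1$. It is a polynomial in the local monodromy.

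**Theta bases.** On $\mathcal L_i$, the growth condition says that $x_a^{-\sigma_a}\varphi$ is holomorphic. Here $\sigma_a$ is determined by the multiplier at $P_a$ and the inequality $e_a\kappa<\operatorname{Re}\sigma_a<e_a\kappa+1$. Put

$$r_a=\sigma_a+(e_a-1)/2,\qquad d_i=-\sum_a r_a .$$

The number $d_i$ is an integer, because $\sum\sigma_a$ is an integer and $\sum(e_a-1)$ is even. Take $\kappa$ so negative that each $d_i$ is at least the genus of $\mathcal L_i$, and $\Lambda_m\subset\Lambda_m^\kappa$ for all $m$.

Add $d_i$ auxiliary points $Q_j\in\mathcal L_i$, each of charge $1$. By Jacobi inversion, a generic choice makes $\Theta(\Omega)\ne0$ at the given $t$, and hence nearby. So the non-vanishing required in Lemma 4.1 can always be arranged. The functions

$$\varphi_j(P)=\operatorname{res}_{Q=Q_j}k(P,Q)\,d\lambda(Q) \tag{4.3}$$

belong to $W(\mathcal Q_i)$ and satisfy $\varphi_j(Q_l)=\delta_{jl}$. By Lemma 4.1, an element of $W(\mathcal Q_i)$ vanishing at all $Q_l$ is zero. Hence the functions (4.3) form a basis.

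Put $d^\pm=\sum_{\varepsilon_i=\pm1}d_i$. Taking direct sums, we get a basis $\varphi_1,\dots,\varphi_{d^+}$ of $W(\mathcal Q^+)$ and a kernel $\mathcal K^+$ for $\mathcal Q^+$.

**Iterated integrals.** From now on we write $\mathcal Q^+$ in the basis of the left side of (2.4). Its jump matrices $J_m^+$ are then block diagonal. Those of $\widehat{\mathcal M}$ are $J_m^++V_m$, where $V_m$ is strictly upper triangular and involves only the first $s$ blocks.

Let $K(\mu,\lambda)$ be the block diagonal part of $\mathcal K^+$. The block projectors commute with $\mathcal Q^+$. So the rows of $K$ still satisfy the conditions defining $W(\mathcal Q^+)$, apart from the pole $I/(\lambda-\mu)$. Define

$$(\mathcal C\psi)(\lambda)=-\frac1{2\pi i}\sum_m\int_{c_m}\psi_-(\mu)\,V_m\,K(\mu_+,\lambda)\,d\mu,\qquad \mathcal J=1+\mathcal C+\dots+\mathcal C^{s-1}. \tag{4.4}$$

**Lemma 4.2.** *The integrals converge, and $\mathcal J$ is an isomorphism $W(\mathcal Q^+)\to W(\widehat{\mathcal M})$ that does not change the first non-zero block of a row. If poles off the cut are allowed, the same holds, and $\mathcal J$ preserves principal parts.*

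*Proof.* By (4.2), for $\mu$ and $\lambda$ near $\lambda_m$ and on the same side of the cut,

$$K(\mu,\lambda)=(\mu-\lambda_m)^{-T}\Big[\frac I{\lambda-\mu}+\text{holomorphic}\Big](\lambda-\lambda_m)^{T}.$$

Taking the block diagonal part preserves this form, because $T$ commutes with the projectors. Crossing the cut in $\lambda$ only adds a constant right factor. The matrix $T$ is diagonalizable, since quasi-permutation matrices are.

Suppose $\psi_-$ continues to a sector around the end of an arc and is $O(|\mu-\lambda_m|^\kappa)$ there. Consider the component of $\psi_-V(\mu-\lambda_m)^{-T}$ belonging to an eigenvalue $\alpha$, where $V$ is the matrix for this arc. It is $O(|\mu-\lambda_m|^{\kappa-\operatorname{Re}\alpha})$, with exponent in $(-1,0)$. It is therefore integrable, and its Cauchy integral is $O(|x|^{\kappa-\operatorname{Re}\alpha})$. Rotating the end of the contour extends this bound to a sector containing the arc. After multiplication by $x^\alpha$ we get $O(|x|^\kappa)$. The holomorphic part of the kernel, and the rest of the contour, contribute elements of $\Lambda_m^\kappa$.

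Thus $\mathcal C\psi$ obeys the same bounds as $\psi$, is holomorphic off the cut, and vanishes at $\infty$. The Plemelj formula gives

$$(\mathcal C\psi)_+-(\mathcal C\psi)_-J_m^+=\psi_-V_m .$$

Consequently $\psi$ has monodromy $\widehat{\mathcal M}$ if and only if $(1-\mathcal C)\psi$ has monodromy $\mathcal Q^+$. Finally, $\mathcal C$ moves the first non-zero block strictly to the right within the first $s$ blocks. Hence $\mathcal C^s=0$ and $\mathcal J=(1-\mathcal C)^{-1}$. ∎

The rows $\mathcal J\varphi_j$ depend holomorphically on $t$. To see this, parametrize the arcs by points that depend affinely on $t$ and move rigidly near the ends. The integrands are then holomorphic in $t$, and the bounds above are uniform.

**The matrix $\Delta$.** The codimension of $\Lambda_m$ in $\Lambda_m^\kappa$ is $\nu_m-\operatorname{tr}T$. For $\mathcal Q_i$, the traces of the matrices $T$ add up over $m$ to $-d_i$. By (2.4) and the Fuchs relation,

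$$\dim\bigoplus_m\Lambda_m^\kappa/\Lambda_m=d^+-d^-.$$

Choose coordinates on this quotient that are fixed linear combinations of Taylor coefficients of $\psi\,x^{-T}$. Apply them to the first $N$ entries of a row with monodromy $\widehat{\mathcal M}$. Add the $d^-$ evaluations of its $\mathcal Q^-$-part at the auxiliary points. This gives functionals $\ell_1,\dots,\ell_{d^+}$, and we set

$$\Delta_{jl}=\ell_l(\mathcal J\varphi_j). \tag{4.5}$$

Let $\widehat\varphi$ be the matrix with rows $\mathcal J\varphi_j$. Let $\widehat K_p$ be the matrix obtained by applying $\mathcal J$ to the first $N$ rows of $\partial_\mu^pK(\mu,\cdot)|_{\mu=\lambda_0}$.

**Theorem 4.3.** *Let $\mathcal M$ be virtually solvable, with arbitrary local models satisfying the Fuchs relation and an arbitrary configuration $t$.*

*(a) The corank of $\Delta$ equals $\sum_{k_j>0}k_j$. The RH problem is solvable if and only if $\det\Delta\ne0$. Its solution then consists of the first $N$ columns of*

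$$(\lambda-\lambda_0)\Big[\widehat K_0(\lambda)-\ell(\widehat K_0)\,\Delta^{-1}\,\widehat\varphi(\lambda)\Big], \tag{4.6}$$

*where $\ell=(\ell_1,\dots,\ell_{d^+})$ is applied to each row.*

*(b) For $n\ge0$, the space $Z_n$ is the kernel of $\ell$ on the span of the rows of $\widehat\varphi,\widehat K_0,\dots,\widehat K_{n-1}$. For $n<0$, it is cut out of $Z_0$ by vanishing at $\lambda_0$. The partial indices are determined by (2.2) and satisfy $|k_j|\le d^+$.*

*(c) One can choose $y_j\in Z_{1-k_j}$ whose coefficients of $(\lambda-\lambda_0)^{k_j-1}$ are linearly independent. For any such choice, the rows $(\lambda-\lambda_0)y_j$ form a canonical solution.*

*Proof.* The matrix $\widehat K_p$ has principal part $p!\,(\lambda-\lambda_0)^{-p-1}(I\ \ 0)$, and its $\mathcal Q^-$-part is zero. Extend an element of $Z_n$, $n\ge0$, by a zero $\mathcal Q^-$-part, and remove its pole using the $\widehat K_p$. The remainder lies in $W(\widehat{\mathcal M})$, which is spanned by the rows of $\widehat\varphi$.

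Conversely, take a row in the stated span with $\ell=0$. Its $\mathcal Q^-$-part vanishes at all auxiliary points, so it is zero. Its first $N$ entries lie in the lattices $\Lambda_m$. This proves the description of $Z_n$.

In particular, $\operatorname{corank}\Delta=\dim Z_0=\sum_{k_j>0}k_j$. Together with $\sum k_j=0$, this bounds $|k_j|$ by $d^+$.

If $\Delta$ is invertible, the bracket in (4.6) is annihilated by $\ell$, and its first $N$ columns have principal part $I/(\lambda-\lambda_0)$. Lemma 2.1 completes the proof of (a).

For (c), let $L_n\subset\mathbb C^N$ be the space of coefficients of $(\lambda-\lambda_0)^{-n}$ in elements of $Z_n$. Division by $\lambda-\lambda_0$ shows that $L_n\subset L_{n+1}$. By (2.2), $\dim L_n=\#\{j:k_j\ge1-n\}$. So a basis adapted to this flag provides the $y_j$. The resulting matrix has the required form at $\lambda_0$. Its determinant is finite and non-zero there because $\sum k_j=0$, and Lemma 2.1 applies again. ∎

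**Remark 4.4.** For quasi-permutation monodromy one can take $\mathcal Q^-=0$ and $\mathcal J=1$. No integrals remain, and Theorem 4.3 extends the solution of [K1, K2] to all exponents and to the theta-divisor.

## 5. The tau-function and determinants of Dirac operators

### 5.1. The tau-function as a finite determinant

We begin with a single covering.

**Proposition 5.1.** *The tau-function of the solution in Lemma 4.1 is*

$$F\prod_{a<b}E(P_a,P_b)^{r_ar_b}\,\Theta(\Omega). \tag{5.1}$$

*Proof.* By (4.2), $(\Psi^{-1}\Psi')(\mu)=\partial_\lambda[(\lambda-\mu)\mathcal K(\mu,\lambda)]_{\lambda=\mu}$. The off-diagonal entries of this matrix are $k(\mu^{(l)},\mu^{(j)})$. By (3.1), its diagonal entries are the values on the sheets of

$$\Big(\sum_\alpha(\log\Theta)_\alpha(\Omega)\,w_\alpha+dY\Big)\Big/d\lambda .$$

The product $k(P,Q)k(Q,P)\,d\lambda(P)d\lambda(Q)$ is minus the expression (3.2) at $z=\Omega$. Using (3.3), we obtain

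$$\operatorname{tr}(\Psi^{-1}\Psi')^2(d\lambda)^2=-\sum_{j\ne l}\mathbf w(\lambda^{(j)},\lambda^{(l)})+\sum_j\Big[\sum_{\alpha,\beta}\frac{\Theta_{\alpha\beta}}{\Theta}w_\alpha w_\beta+2\sum_\alpha\frac{\Theta_\alpha}{\Theta}w_\alpha\,dY+(dY)^2\Big](\lambda^{(j)}).$$

Take half the residue at $\lambda_m$. The first sum gives $\partial_m\log F$. By the heat equation and Lemma 3.1, the next two terms give $\partial_m\log\Theta(\Omega|\mathbf B)$. The last term gives the logarithmic derivative of the product of prime forms. ∎

The prime-form factor is the one found in [GM]. It has to replace the product of powers of $\lambda_m-\lambda_n$ written in [K1]. For example, take two sheets branched at $\lambda_1,\lambda_2$, with charges $\pm r$ over $\lambda_3$. The factor in (5.1) is then proportional to $\big[(\lambda_1-\lambda_2)/((\lambda_3-\lambda_1)(\lambda_3-\lambda_2))\big]^{r^2}$, whereas the factor in [K1] is trivial.

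To pass from the $\mathcal Q_i$ to $\mathcal M$, we need a quantity that does not depend on the lattices and is additive over diagonal blocks.

A *frame* of $W(\mathcal N)$ is a basis $\psi=(\psi_j)$ depending holomorphically on $t$. A *Cauchy kernel at $\lambda_m$* is a matrix $\mathcal K(\mu,\lambda)$, holomorphic in $\mu$ on the universal cover of a punctured disc about $\lambda_m$, with two properties:

- as functions of $\lambda$, its rows satisfy the conditions defining $W(\mathcal N)$, apart from the pole $I/(\lambda-\mu)$;
- $u(\mu)\mathcal K(\mu,\lambda)$ is single-valued in $\mu$ for every row $u$ with monodromy $\mathcal N$.

Integrating over a small circle about $\lambda_m$ that does not enclose $\lambda$, put

$$\nabla_m\psi_j=\partial_m\psi_j+\frac1{2\pi i}\oint\psi_j'(\mu)\,\mathcal K(\mu,\lambda)\,d\mu,$$

$$h_m(\mathcal K)=\frac1{2\pi i}\oint\operatorname{tr}\,\partial_\lambda\Big[\mathcal K(\mu,\lambda)-\frac I{\lambda-\mu}\Big]_{\lambda=\mu}d\mu .$$

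For $\lambda$ near $\lambda_m$ we can enlarge the circle so that it encloses $\lambda$. The pole at $\mu=\lambda$ then gives

$$\nabla_m\psi_j=(\partial_m\psi_j+\psi_j')+\frac1{2\pi i}\oint_{\text{larger}}\psi_j'(\mu)\,\mathcal K(\mu,\lambda)\,d\mu. \tag{5.2}$$

The first term is the derivative at fixed $x$, so both terms lie in $\Lambda_m^\kappa$. At the other singular points, the defining formula shows directly that $\nabla_m\psi_j$ has the required growth. Thus $\nabla_m\psi_j=\sum_l\Gamma_{jl}\psi_l$ for some matrix $\Gamma$. Define

$$A_m(\psi)=\operatorname{tr}\Gamma-h_m(\mathcal K).$$

**Lemma 5.2.**

*(a) $A_m(\psi)$ does not depend on the kernel. A change of frame $\psi\mapsto S\psi$ adds $\partial_m\log\det S$ to it.*

*(b) Consider a solvable RH problem with lattices inside the $\Lambda_m^\kappa$, and possibly with vanishing conditions at fixed auxiliary points. Suppose these conditions are cut out by functionals $\ell_l$ of the kind used in (4.5), and that the matrix $(\ell_l(\psi_j))$ is invertible. Then*

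$$H_m=\partial_m\log\det(\ell_l(\psi_j))-A_m(\psi).$$

*(c) $A_m(\mathcal J\varphi)=A_m(\varphi)$ for every frame $\varphi$ of $W(\mathcal Q^+)$.*

*Proof.* (a) Two kernels differ by $\sum_j\omega_j(\mu)\psi_j(\lambda)$, where the $\omega_j$ are columns. This changes both $\operatorname{tr}\Gamma$ and $h_m$ by $\frac1{2\pi i}\oint\sum_j\psi_j'\omega_j\,d\mu$. The second assertion is the Leibniz rule.

(b) Use the kernel $\Psi(\mu)^{-1}\Psi(\lambda)/(\lambda-\mu)$. Its rows are annihilated by every $\ell_l$, so the integrals do not contribute to $\ell_l(\nabla_m\psi_j)$. Hence

$$\ell_l(\nabla_m\psi_j)=\partial_m\,\ell_l(\psi_j).$$

For a functional located at $\lambda_m$ this follows from (5.2), and for the others from the definition of $\nabla_m$. Therefore $\operatorname{tr}\Gamma=\partial_m\log\det(\ell_l(\psi_j))$. On the other hand,

$$h_m=\tfrac12\operatorname{res}\operatorname{tr}\Psi^{-1}\Psi''=\tfrac12\operatorname{res}\operatorname{tr}\big[(\Psi'\Psi^{-1})'+(\Psi'\Psi^{-1})^2\big]=H_m. \tag{5.3}$$

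(c) The block projectors act holomorphically on $W(\mathcal Q^+)$, and $\mathcal J$ is linear. By (a), we may therefore assume that $\varphi$ is a union of frames of the diagonal blocks. Then $\mathcal J\varphi$ is a triangular frame with the same diagonal parts.

For each diagonal block, choose evaluations of entries at points off the cut which form a basis of the dual of its space $W$. By triangularity, together they form a basis of $W(\widehat{\mathcal M})^*$. Subtract from the rows of $\mathcal JK(\mu,\cdot)$ the elements of $W(\widehat{\mathcal M})$ that make all these evaluations vanish.

The resulting matrix is block upper triangular. It is uniquely determined by its pole and these conditions, so it does not depend on the position of the cut. Hence it continues in $\mu$ to a Cauchy kernel at $\lambda_m$ for $\widehat{\mathcal M}$.

With this kernel, $\Gamma$ is block triangular. Both $\operatorname{tr}\Gamma$ and $h_m$ are then sums of the corresponding quantities for the diagonal blocks. The same sums compute $A_m(\varphi)$, if we use the block diagonal part of this kernel for $\mathcal Q^+$. ∎

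**Theorem 5.3.** *Let $\tau_i$ be the function (5.1) for $\mathcal L_i$, with the charges and auxiliary points of Section 4.2. In the setting of Theorem 4.3,*

$$\tau=\det\Delta\;\prod_i\tau_i^{\varepsilon_i}.$$

*In particular, the Malgrange divisor, with its multiplicities, is the divisor of $\det\Delta$. At each point, $\tau$ vanishes to order at least $\sum_{k_j>0}k_j$.*

*Proof.* Apply Lemma 5.2(b) to $\mathcal Q^+$ and the frame (4.3). The matrix of evaluations is the identity, so

$$A_m(\varphi)=-\sum_{\varepsilon_i=1}\partial_m\log\tau_i .$$

Where $\det\Delta\ne0$, apply it also to $\widehat{\mathcal M}$ and the frame $\mathcal J\varphi$. The relevant solution is the direct sum of $\Psi$ and the solutions of Lemma 4.1 with $\varepsilon_i=-1$. Hence

$$H_m+\sum_{\varepsilon_i=-1}\partial_m\log\tau_i=\partial_m\log\det\Delta-A_m(\mathcal J\varphi).$$

Lemma 5.2(c) now gives the formula. If $\det\Delta\equiv0$, both sides vanish by Theorem 4.3.

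The $\tau_i$ are holomorphic and non-zero. A holomorphic determinant vanishes at a point to order at least the corank there. This gives the last assertions. ∎

Theorems 4.3 and 5.3 together prove Theorem A.

### 5.2. Holomorphic factorization for arbitrary monodromy

Now let $\mathcal M$ be arbitrary, with local models (2.1) and $\sum\operatorname{tr}T_m=0$. Fix a smooth metric $\rho^2|d\lambda|^2$ on the sphere, with $\rho=1$ on a large disc. Fix $R>0$. We consider a polydisc of configurations for which the closed discs $B_m=\{|\lambda-\lambda_m|\le R\}$ are disjoint and lie inside the large disc.

We extend the flat bundle with monodromy $\mathcal M$ over the discs as follows. In $B_m$ put $\theta=\arg x$ and write sections as $\psi=v\,e^{i\theta T_m}C_m$, with $v$ smooth and single-valued. Set

$$\nabla v=dv+i\,b(|x|)\,d\theta\;vT_m,$$

where $b$ is a fixed smooth real function that vanishes near $0$ and equals $1$ for $|x|\ge R/2$. This is a smooth connection, and it coincides with $d\psi$ for $|x|\ge R/2$.

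On spinors with values in this bundle, in the frames $\sqrt{d\lambda}$ and $\sqrt{d\bar\lambda}$, define

$$D^+=2\rho^{-1}\nabla_{\bar\lambda},\qquad D^-=-2\rho^{-1}\nabla_\lambda,\qquad \mathsf P=D^-D^+.$$

The operator $\mathsf P$ is elliptic with positive scalar principal symbol. When it is invertible, its complex powers and the determinant $\det_\zeta\mathsf P=e^{-\zeta'(0)}$ are defined [Se, BFK]. Otherwise we put $\det_\zeta\mathsf P=0$. Let $\tau^\sharp$ be the tau-function of the data $(\overline{\mathcal M},-\overline{T}_m,\overline C_m)$.

We also consider a covering $\mathcal L$ as in Section 3, with arbitrary ramification. Lift the metric to $\mathcal L$. Over each $B_m$, replace the lift by a smooth conformal metric which agrees with it near the boundary and is independent of $t$ in the coordinates $x_a$. Let $\bar\partial_{\mathbf p,\mathbf q}$ act on spinors with a real characteristic $[\mathbf p,\mathbf q]$.

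**Theorem 5.4.** *The following identities hold, with non-zero constants $c,c'$ independent of $t$.*

*(a) For arbitrary monodromy data, $\det_\zeta\mathsf P=c\,\tau\,\overline{\tau^\sharp}$. If $\mathcal M$ and the $C_m$ are unitary and the $T_m$ are Hermitian, then $\mathsf P=(D^+)^*D^+$ and $\det_\zeta\mathsf P=c|\tau|^2$.*

*(b) On the covering, $\det_\zeta(\bar\partial_{\mathbf p,\mathbf q}^*\bar\partial_{\mathbf p,\mathbf q})=c'\,\big|F\,\Theta\left[{}^{\mathbf p}_{\mathbf q}\right](0|\mathbf B)\big|^2$.*

*Proof.* **Zero modes.** Let $\beta'(r)=b(r)/r$, with $\beta(r)=\log r$ for $r\ge R/2$. In $B_m$, the solutions of $\nabla_{\bar\lambda}v=0$ are $v=f(x)e^{\beta(|x|)T_m}$ with $f$ holomorphic. For $|x|\ge R/2$ these are exactly the rows $\psi=f\,x^{T_m}C_m$.

So $D^+$ is the Cauchy–Riemann operator of $\mathcal E\otimes\mathcal O(-1)$. It has index zero, and it is invertible exactly when the RH problem is solvable. In that case, outside the discs, the Green function of $\nabla_{\bar\lambda}$ is

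$$\frac{\Psi(\mu)^{-1}\Psi(\lambda)}{\pi(\lambda-\mu)}. \tag{5.4}$$

The solutions of $\nabla_\lambda v=0$ give $\psi=f(\bar x)\,\bar x^{-T_m}C_m$. After complex conjugation, $D^-$ therefore bears the same relation to the problem defining $\tau^\sharp$. Hence $\det_\zeta\mathsf P$ vanishes exactly where $\tau\tau^\sharp$ does. It remains to compare logarithmic derivatives on the complement of this set, which is connected.

**Moving a disc.** Let $\chi$ be a smooth real function equal to $1$ near $B_m$. Take it supported in a slightly larger disc, on which $\rho=1$ and which meets no other $B_n$. For small $\delta\in\mathbb C$, the diffeomorphism $\lambda\mapsto\lambda+\delta\chi(\lambda)$ identifies the bundle and connection at $t$ with those obtained by moving $\lambda_m$ to $\lambda_m+\delta$.

Transport the operators by this map, keeping the frames $\sqrt{d\lambda}$ and $\sqrt{d\bar\lambda}$. This does not change their spectra. To first order in $\delta$, the operators change by

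$$\dot D^+=-2\chi_{\bar\lambda}(\delta\nabla_\lambda+\bar\delta\nabla_{\bar\lambda}),\qquad \dot D^-=2\chi_\lambda(\delta\nabla_\lambda+\bar\delta\nabla_{\bar\lambda}).$$

Both variations are supported in an annulus on which the connection is flat. Put $\widetilde{\mathsf P}=D^+D^-$. From the standard formula $\dot\zeta(s)=-s\operatorname{Tr}(\dot{\mathsf P}\,\mathsf P^{-1-s})$ we obtain

$$(\log\det\nolimits_\zeta\mathsf P)^{\cdot}=\operatorname{FP}_{s=0}\Big\{\operatorname{Tr}\big[\dot D^+(D^+)^{-1}\widetilde{\mathsf P}^{-s}\big]+\operatorname{Tr}\big[\dot D^-(D^-)^{-1}\mathsf P^{-s}\big]\Big\}, \tag{5.5}$$

where FP denotes the finite part.

**Comparison with the trivial bundle.** Apply the same diffeomorphism to the trivial bundle of rank $N$. Its operators are invertible and are merely conjugated, so for them (5.5) is zero. We subtract this identity from (5.5).

Near any point of the annulus, the twisted and untwisted operators coincide in a flat frame. The symbols of parametrices and of complex powers are determined locally [Se]. So the kernels of $(D^+)^{-1}\widetilde{\mathsf P}^{-s}$ and of its untwisted counterpart differ there by a smooth kernel, holomorphic in $s$. By (5.4), at $s=0$ this difference is

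$$\frac{\Psi(\mu)^{-1}\Psi(\lambda)-I}{2\pi(\lambda-\mu)} .$$

It is holomorphic in $\lambda$, so only the term $\delta\nabla_\lambda$ of $\dot D^+$ acts on it. With $dA$ the Euclidean area element, the first trace contributes

$$-\frac{\delta}{2\pi}\int\chi_{\bar\lambda}\,\operatorname{tr}(\Psi^{-1}\Psi'')\,dA=\frac\delta2\operatorname{res}_{\lambda_m}\operatorname{tr}(\Psi^{-1}\Psi'')=\delta H_m,$$

by Stokes' formula and (5.3). The conjugate computation shows that the second trace contributes $\overline{\delta H_m^\sharp}$. This proves the first formula in (a). For unitary data we have $\Psi^\sharp=(\Psi^{\mathsf T})^{-1}$, so $\tau^\sharp=\tau$.

**The covering.** The operator $\bar\partial_{\mathbf p,\mathbf q}$ has index zero and is invertible exactly when $\Theta(0)\ne0$. Its Green function is then the Szegő kernel divided by $\pi$. Written on the sheets, this is (5.4) for the solution of Lemma 4.1 with all $r_a=0$.

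The diffeomorphism lifts to the coverings and is an isometry away from the preimage of the annulus. On that preimage we compare each sheet with the trivial line bundle on the sphere, exactly as above. Summing over the sheets produces the trace, so the variation is $\delta H_m+\overline{\delta H_m}$. Proposition 5.1 now gives (b). ∎

Part (a) is Theorem B. Part (b) confirms the determinant interpretation conjectured in [K1] for unitary twists. Together they show that, for these quasi-permutation data, the determinant on the sphere equals the determinant on the covering up to a constant. This is a link of the kind asked for in the last remark of [K1].

### 5.3. Polyhedral groups and $2\times2$ problems

Up to conjugation, a virtually solvable subgroup of $SL(2,\mathbb C)$ is triangular, quasi-permutation, or one of the three binary polyhedral groups. The last three are not covered by [KiK, K1, K2]. For them, relation (2.4) can be read off from the polyhedron, as in the topological form of Brauer's theorem [Sy].

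Inscribe the polyhedron in the sphere $\mathbb P(\mathbb C^2)$. The stabilizer of a vertex acts by a character on the corresponding line in $\mathbb C^2$. Let $\mathcal Q_v$ be the induced representation. Define $\mathcal Q_e$ and $\mathcal Q_f$ in the same way, from the midpoints of edges and the centres of faces. Then

$$\mathcal M\oplus\mathcal Q_e\cong\mathcal Q_v\oplus\mathcal Q_f. \tag{5.6}$$

To check this, compare traces. At $\pm I$ the identity is Euler's formula. Any other element fixes two antipodal points and acts on the corresponding lines by $z$ and $z^{-1}$. If these points are vertices or face centres, the right side has trace $z+z^{-1}$ and $\mathcal Q_e$ has trace $0$. Otherwise both points are edge midpoints, $z=\pm i$, and all four traces vanish.

For any number of singular points and any exponents, Theorem 5.3 therefore gives

$$\tau=\det\Delta\;\frac{\tau_v\,\tau_f}{\tau_e}.$$

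The three coverings, in the order $v,f,e$, have degrees $(4,4,6)$ for the tetrahedral group, $(6,8,12)$ for the octahedral group and $(12,20,30)$ for the icosahedral group.
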